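\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\pcf}{{\rm pcf}}

\title{Peaceful Conflict-Free Colourings with $\Delta+1$ Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A proper colouring is $p$-peaceful if every vertex has at most $p$ neighbours whose colour is repeated in its neighbourhood. Liu and Reed proved that graphs of large maximum degree $\Delta$ have $\frac{8000}{8001}\Delta$-peaceful $(\Delta+1)$-colourings, and asked whether the constant can be lowered to $1-\frac1e+o(1)$.
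We show that there is always a proper $(\Delta+1)$-colouring in which every vertex $v$ sees at least $(\frac14-o(1))\deg(v)$ colours exactly once, where the $o(1)$ depends only on $\Delta$.
This lowers the constant to $\frac34+o(1)$. It also proves, for large $\Delta$, the conjecture of Caro, Petru\v{s}evski and \v{S}krekovski that $\Delta+1$ colours suffice for a proper conflict-free colouring.
We answer the question of Liu and Reed in the negative by showing that the constant cannot be lowered below $\frac{629}{972}$. On the other hand, we show that $1-\frac1e+o(1)$ is attainable whenever the maximum codegree is $o(\Delta)$.
\end{abstract}

\section{Introduction}

The greedy algorithm properly colours a graph of maximum degree $\Delta$ with $\Delta+1$ colours, but it gives no control over how the colours are distributed within a neighbourhood. We study how much control can be had without using more colours. Given a colouring, let $U_v$ be the number of colours which appear exactly once on $N(v)$. Following Liu and Reed \cite{peace}, we call a proper colouring {\it $p$-peaceful} if
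$$\deg(v)-U_v\le p\quad\text{for every vertex }v,$$
and we write $f(\Delta)$ for the least $p$ such that all graphs of maximum degree $\Delta$ have $p$-peaceful $(\Delta+1)$-colourings.

Peacefulness says nothing about vertices of degree at most $p$. In contrast, a proper colouring is {\it conflict-free} if $U_v\ge1$ for every non-isolated $v$, a notion due to Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'ak \cite{flrs}. More generally, it is {\it $h$-conflict-free} \cite{cckp} if $U_v\ge\min\{h,\deg(v)\}$ for every $v$. The least number of colours in an $h$-conflict-free colouring of $G$ is denoted by $\chi^h_\pcf(G)$.

Caro, Petru\v{s}evski and \v{S}krekovski \cite{cps} conjectured that $\chi^1_\pcf(G)\le\Delta+1$ for connected $G$ of maximum degree $\Delta\ge3$. For large $\Delta$, Cranston and Liu \cite{cl} obtained the bound $1.656\Delta$, and Liu and Reed \cite{lr} obtained $\Delta+O(\Delta^{2/3}\log\Delta)$. The best bound we know of is due to Chuet, Dai, Ouyang and Pirot \cite{cdop}. They proved that $\chi^h_\pcf(G)\le h\Delta+O(h\log\Delta)$, and conjectured that $h\Delta+1$ colours suffice when $\Delta$ is large.

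For peaceful colourings the following is known. (The {\it maximum codegree} of a graph is the largest number of common neighbours of two distinct vertices.)

\begin{theorem}[\cite{peace}]\label{known}
For large $\Delta$ we have $(1-e^{-1}-o(1))\Delta<f(\Delta)\le\frac{8000}{8001}\Delta$. Moreover, graphs of maximum degree $\Delta$ and maximum codegree at most $\sqrt\Delta/\log^8\Delta$ have $(1-e^{-1}+o(1))\Delta$-peaceful $(\Delta+1)$-colourings.
\end{theorem}

The upper bound on $f$ implies the conjecture of Caro et al.\ for regular graphs of large degree. Our main result replaces the proportion $\frac1{8001}$ of uniquely coloured neighbours by almost $\frac14$, and guarantees it at every vertex, whatever its degree.

\begin{theorem}\label{main}
For all sufficiently large $\Delta$, every graph $G$ of maximum degree $\Delta$ has a proper $(\Delta+1)$-colouring in which
$$U_v\ge\left(\tfrac14-\Delta^{-1/600}\right)\deg(v)\quad\text{for every vertex }v.$$
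In particular, $f(\Delta)\le\frac34\Delta+\Delta^{599/600}$ and $\chi^1_\pcf(G)\le\Delta+1$.
\end{theorem}

Thus the conjecture of Caro et al.\ holds for all graphs of large maximum degree, as does their weaker conjecture on odd colourings \cite{cpsodd}. Theorem \ref{main} also gives $\chi^h_\pcf(G)\le\Delta+1$ whenever $\Delta$ is large and the minimum degree $\delta$ is at least $5h$. For $20\log\Delta\le h\le\delta/100$, the earlier bounds were $\Delta+30h\Delta/\delta$, by Kamyczura and Przyby\l o \cite{kp}, and $\Delta+O(\sqrt{h\Delta})$, by Chuet et al.\ \cite{cdop}, who conjectured $\Delta+O(h)$ in a range of this form.

The same proof settles the $h\Delta+1$ conjecture of \cite{cdop} for every fixed $h$.

\begin{theorem}\label{hcf}
Let $\Delta$ be sufficiently large, let $G$ have maximum degree $\Delta$, and let $h\le\Delta^{1/60}$ be a positive integer. Then $\chi^h_\pcf(G)\le h\Delta+1$. If $G$ has minimum degree at least $h+2$, then $\chi^h_\pcf(G)\le\Delta+1$.
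\end{theorem}

For each $h$ and infinitely many $\Delta$, there are graphs of minimum degree $h+1$ which need $h\Delta+1$ colours \cite{dop}. So the first bound is tight, and for $h\ge2$ the minimum degree condition cannot be relaxed.

Liu and Reed asked whether the codegree hypothesis in Theorem \ref{known} can be removed, which would give $f(\Delta)=(1-e^{-1}+o(1))\Delta$. It cannot, since $\frac{629}{972}=0.647\ldots$ exceeds $1-e^{-1}=0.632\ldots$ and we have the following.

\begin{theorem}\label{example}
For every $\epsilon>0$ and all sufficiently large $\Delta$, some triangle-free graph of maximum degree $\Delta$ has no $(\frac{629}{972}-\epsilon)\Delta$-peaceful $(\Delta+1)$-colouring.
\end{theorem}

However, the hypothesis can be weakened to codegree $o(\Delta)$.

\begin{theorem}\label{codegree}
For all sufficiently large $\Delta$, every graph of maximum degree $\Delta$ and maximum codegree at most $k$ has a $p$-peaceful $(\Delta+1)$-colouring with
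$$p=(1-e^{-1})\Delta+10\sqrt{k\Delta}+\Delta^{599/600}.$$
\end{theorem}

The constant $1-e^{-1}$ here is best possible, as the graphs which give the lower bound in Theorem \ref{known} have codegree at most $\log^2\Delta$. For general graphs we do not close the gap between $\frac{629}{972}$ and $\frac34$. We have not optimized any of the exponents.

Section \ref{sec:prelim} collects our tools. In Section \ref{sec:example} we give the short construction for Theorem \ref{example}. We prove Theorems \ref{main} and \ref{hcf} together in Section \ref{sec:main}. In Section \ref{sec:codegree} we sharpen one estimate in that proof to obtain Theorem \ref{codegree}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. From now on, a colouring or partial colouring is proper only when we say so. Consider a partial colouring and a set $S$ of vertices. A {\it repeat} in $S$ is an unordered pair of distinct vertices of $S$ with the same colour. We let $U(S)$ be the number of colours appearing exactly once on $S$. The {\it surplus} $\sigma(S)$ is $U(S)$ minus the number of uncoloured vertices of $S$. Colouring one more vertex of $S$ lowers $U(S)$ by at most one, so as in \cite{peace} we have:

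\begin{observation}\label{surplus}
If $S$ has surplus $s$ in a partial colouring, then $U(S)\ge s$ in every extension which colours all of $S$.
\end{observation}

We use three standard probabilistic results.

\begin{lemma}[Lov\'asz Local Lemma \cite{el}]
Suppose that each event in a finite family has probability at most $p$ and is mutually independent of all but at most $d\ge1$ of the others. If $4pd\le1$, then with positive probability none of the events occurs.
\end{lemma}

\begin{lemma}[Chernoff Bound, see \cite{mu}]
If $X$ is a sum of independent indicator variables with mean $\mu$, then $P(X\le\mu/2)\le e^{-\mu/8}$, and $P(X\ge x)\le2^{-x}$ for all $x\ge6\mu$.
\end{lemma}

\begin{lemma}[\cite{mc}]\label{differences}
If $X$ is determined by independent trials, and changing the outcome of the $i$th trial changes $X$ by at most $c_i$, then $P(X\le E[X]-\lambda)\le\exp(-2\lambda^2/\sum_ic_i^2)$ for all $\lambda>0$.
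\end{lemma}

We also need a form of Rosenfeld's counting argument \cite{ros} (see also \cite{ww}), which was applied to conflict-free colouring in \cite{cl}. Say that a random colouring $\phi$ of a set $W$ is {\it $b$-spread} if
$$P\big(\phi|_T=\rho(\phi|_{W-T})\big)\le b^{-|T|}$$
for every $T\subseteq W$ and every map $\rho$ from colourings of $W-T$ to colourings of $T$. In this case $j$ given vertices receive prescribed colours with probability at most $b^{-j}$, and $j$ given disjoint pairs are all repeats with probability at most $b^{-j}$.

\begin{lemma}\label{counting}
Let $b>0$. Let $\mathcal G$ be a nonempty finite family of partial colourings of a finite set $V$, closed under restriction. Suppose that for every $W\subseteq V$, every $w\in V-W$ and every $b$-spread random member $\phi$ of $\mathcal G$ with domain $W$, the expected number of colours for $w$ which extend $\phi$ to a member of $\mathcal G$ is at least $b$. Then some member of $\mathcal G$ has domain $V$.
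\end{lemma}

\begin{proof}
Let $c(W)$ count the members of $\mathcal G$ with domain $W$, so $c(\emptyset)=1$. We show by induction on $|W|$ that $c(W\cup\{w\})\ge b\,c(W)$ for $w\notin W$. The induction hypothesis gives $c(W)\ge b^{|T|}c(W-T)>0$ for all $T\subseteq W$. For any $\rho$, at most $c(W-T)$ members with domain $W$ satisfy $\phi|_T=\rho(\phi|_{W-T})$. So a uniformly random member with domain $W$ is $b$-spread. Its expected number of extensions to $w$ is $c(W\cup\{w\})/c(W)$, which is therefore at least $b$.
\end{proof}

Finally, we set
$$g(x)=\frac{x}{(1+x)^2}.$$
On $[0,1]$ this function is increasing and satisfies $\frac x4\le g(x)\le\frac14$.

\begin{lemma}\label{calculus}
If $\alpha,\beta\ge0$, $\alpha+\beta\le1$ and $z=1-\frac{\beta+g(\beta)}2$, then $g(\beta)+\alpha z\ge e^\alpha g(\alpha+\beta)$.
\end{lemma}

\begin{proof}
Equality holds at $\alpha=0$. The derivative of the right side with respect to $\alpha$ is $e^\alpha(1+s^2)(1+s)^{-3}$, where $s=\alpha+\beta$. Each of these three factors is log-convex for $\alpha\in[0,1-\beta]$. So the derivative is largest at an endpoint, and is at most $\max\{(1+\beta)^{-2},e^{1-\beta}/4\}$. This is at most $z$, because
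$$z-\frac1{(1+\beta)^2}=\frac{\beta(2-\beta^2)}{2(1+\beta)^2}\ge0\qquad\text{and}\qquad z\ge\frac78-\frac\beta2\ge\frac{e^{1-\beta}}4.$$
The last inequality follows by convexity from the cases $\beta=0$ and $\beta=1$.
\end{proof}

\section{The Proof of Theorem \ref{example}}\label{sec:example}

As in the lower bound of \cite{peace}, we show that no colour class meets many neighbourhoods exactly once. To get below $e^{-1}$ we exploit properness: a colour can appear on only one side of a complete bipartite graph.

Let $n$ be large in terms of $\epsilon$, and let $F$ be the disjoint union of $n$ copies of $K_{n,n}$. Form a random set $R_1$ by choosing one of the $2n$ sides uniformly and keeping each of its vertices independently with probability $\frac13$. Let $R_2$ and $R_3$ be independent copies of $R_1$.

\begin{lemma}\label{three}
For every independent set $C$ of $F$, we have $P(\sum_{i=1}^3|R_i\cap C|=1)\le\frac{343}{972}$.
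\end{lemma}

\begin{proof}
Let $p_0$ and $p_1$ be the probabilities that $|R_1\cap C|$ is $0$ and $1$. If the chosen side contains $j$ vertices of $C$, the conditional value of $p_0+2p_1$ is $(1+j)(2/3)^j$. This is $1$ for $j=0$ and never exceeds $\frac43$. At least half of the sides miss $C$, so $p_0+2p_1\le\frac76$. By the AM--GM inequality, the probability in question is
$$3p_0^2p_1=6\cdot\frac{p_0}2\cdot\frac{p_0}2\cdot2p_1\le6\left(\frac7{18}\right)^3=\frac{343}{972}.\qedhere$$
\end{proof}

Call the outcome {\it typical} if the three sides lie in different components of $F$ and $\sum_i|R_i|$ is within $n^{2/3}$ of $n$. By Chebyshev's inequality this has probability at least $1-3/n-n^{-1/3}$. Let $R$ be $R_1\cup R_2\cup R_3$ conditioned on a typical outcome. Then $R$ is an independent set, and since $n$ is large, Lemma \ref{three} gives
\begin{equation}\label{eq:typical}
P(|R\cap C|=1)\le\tfrac{343}{972}+\tfrac\epsilon3\quad\text{for every independent set $C$ of $F$.}
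\end{equation}

Let $\Delta$ be large in terms of $n$, and put $t=\lfloor(\Delta-2^{2n^2})/(n+n^{2/3})\rfloor$. Replace each vertex of $F$ by $t$ pairwise nonadjacent copies, joining copies of adjacent vertices. For each of the at most $2^{2n^2}$ possible values $Q$ of $R$, add a vertex $v_Q$ adjacent to all copies of the vertices of $Q$. The resulting graph is triangle-free and has maximum degree at most $\Delta$. Adding a disjoint star makes the maximum degree exactly $\Delta$. Each $v_Q$ has degree at least $(n-n^{2/3})t\ge(1-\frac\epsilon3)\Delta$.

Take any proper $(\Delta+1)$-colouring. For each colour $c$, the vertices of $F$ which have a copy coloured $c$ form an independent set $C_c$. If $c$ appears exactly once on $N(v_Q)$, then $|Q\cap C_c|=1$. Summing (\ref{eq:typical}) over the colours, we find a $Q$ with $U_{v_Q}\le(\frac{343}{972}+\frac\epsilon3)(\Delta+1)$. Then $\deg(v_Q)-U_{v_Q}>(\frac{629}{972}-\epsilon)\Delta$, as Theorem \ref{example} requires.

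\section{The Proof of Theorems \ref{main} and \ref{hcf}}\label{sec:main}

Throughout this section, $D$ is a sufficiently large integer and
$$\ell=\lfloor D^{1/550}\rfloor,\qquad K=\ell^{11}.$$
So $D\ge K^{50}$, and $2^\ell$ exceeds any fixed power of $D$. All implied constants are absolute. We prove the following.

\begin{theorem}\label{general}
Let $h<K$ be a positive integer and let $G$ have maximum degree at most $D/h$. Then $G$ has a proper $(D+1)$-colouring such that for every vertex $v$:
\begin{enumerate}
\item[(a)] if $\deg(v)\le h+1$, then $N(v)$ contains no repeat,
\item[(b)] if $\deg(v)\le K$, then $N(v)$ contains at most one repeat, and
\item[(c)] if $\deg(v)>K$, then $U_v\ge D\,g(\deg(v)/D)-O(\deg(v)/\ell)$.
\end{enumerate}
\end{theorem}

In these three cases $U_v$ is at least $\deg(v)$, $\deg(v)-2$ and $(\frac14-O(1/\ell))\deg(v)$, respectively. So the case $h=1$, $D=\Delta$ gives Theorem \ref{main}. As $K/5\ge D^{1/60}$, the same colouring gives the second assertion of Theorem \ref{hcf}. Taking $D=h\Delta$ gives the first.

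The idea is easiest to see for a regular graph. We create the colour classes one at a time. To obtain the next class we order the uncoloured vertices randomly and take those which precede all their uncoloured neighbours. A neighbourhood loses one vertex on average to each class, so $\Delta$ colours are enough to colour nearly all of it. The key estimate, Lemma \ref{one}, says that it loses exactly one vertex with probability at least about $\frac14$, whatever the structure of the graph. We could then finish greedily.

Small neighbourhoods need more care, since concentration inequalities say little about them and a greedy finish could ruin them. As in \cite{cdop}, we colour the vertices of low degree last. As in \cite{cl}, we record the constraints on the other vertices in a hypergraph.

\begin{definition}
A {\it system} consists of a graph $H$ and two families $\mathcal B$ and $\mathcal S$ of subsets of $V(H)$. We call the members of $\mathcal B$ {\it blocks}, and let $t(w)$ be the number of blocks containing $w$. We require that
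\begin{enumerate}
\item[(i)] every block has size at most $K$, and $\deg_H(w)+t(w)\le D$ for every vertex $w$, and
\item[(ii)] every member of $\mathcal S$ has size at most $D$, and every vertex is in at most $D$ members of $\mathcal S$.
\end{enumerate}
\end{definition}

Fix a system. Let $Q(w)$ be the union of the blocks containing $w$, so that $|Q(w)|\le Kt(w)$. Let $\mathcal T$ consist of the members of $\mathcal S$, the sets $N_H(w)$ and $Q(w)$, and the sets $N_H(u)\cap N_H(w)$ for $u\ne w$. Each vertex lies in at most $D^3$ members of $\mathcal T$.

We first set aside some vertices, so that the others still have many available colours when we come to finish the colouring.

\begin{definition}
Let $Z\subseteq Y\subseteq V(H)$. Call a block {\it special} if it meets $Z$, and let $s(w)$ be the number of special blocks containing $w$. The pair $(Y,Z)$ is a {\it reserve} if
\begin{enumerate}
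\item[(R1)] no block contains two vertices of $Z$,
\item[(R2)] every $w\in Y-Z$ has $t(w)>K^{11}$, or else has $t(w)>K^9$ and $s(w)=0$,
\item[(R3)] $s(w)\le\ell K^9+6t(w)/K^3$ for every vertex $w$,
\item[(R4)] every vertex has at most $D-K^{12}$ neighbours outside $Y$, and
\item[(R5)] $|S\cap Y|\le(|S|+K)/\ell$ for every $S\in\mathcal S$.
\end{enumerate}
Given a reserve, a partial colouring is {\it safe} if every block contains at most one repeat and the special blocks contain none. It is {\it very safe} if, in addition, each vertex lies in at most $2K^7$ blocks which contain a repeat.
\end{definition}

Theorem \ref{general} follows from four lemmas. In the last three, a reserve has been fixed.

\begin{lemma}\label{reserve}
Every system has a reserve.
\end{lemma}

\begin{lemma}\label{partition}
Let $r=\lfloor D/\ell^4\rfloor$. There is a very safe, not necessarily proper, $r$-colouring of $V(H)$ in which each colour appears at most $(\ell^4+3\ell^3)|T|/D+2\ell^2$ times on each $T\in\mathcal T$.
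\end{lemma}

\begin{lemma}\label{partial}
There is a very safe proper partial $D$-colouring of $H$ which leaves $Y$ uncoloured and in which $\sigma(S)\ge D\,g(|S|/D)-O((|S|+K)/\ell)$ for every $S\in\mathcal S$.
\end{lemma}

\begin{lemma}\label{finish}
Every very safe proper partial $(D+1)$-colouring of $H$ which leaves $Y$ uncoloured extends to a proper $(D+1)$-colouring of $H$ in which every block contains at most one repeat.
\end{lemma}

We first deduce the theorem and then prove the lemmas in order.

\subsection{Colouring the Vertices of Low Degree}

Let $G$ and $h$ be as in Theorem \ref{general}, and let $L$ be the set of vertices of degree at most $K$. In this subsection, $N$ and $\deg$ without subscripts refer to $G$. Obtain $H$ from $G-L$ by joining every two vertices which have a common neighbour in $G$ of degree at most $h+1$. Let
$$\mathcal B=\{N(v)-L:h+2\le\deg(v)\le K\},\qquad\mathcal S=\{N(v)-L:\deg(v)>K\}.$$
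For $w\notin L$, each neighbour of $w$ in $G$ contributes at most $h$ to $\deg_H(w)+t(w)$. So this is a system. By Lemmas \ref{reserve}, \ref{partial} and \ref{finish} and Observation \ref{surplus}, we can fix a proper $(D+1)$-colouring of $H$ in which every block contains at most one repeat and
\begin{equation}\label{eq:high}
U(S)\ge D\,g(|S|/D)-O((|S|+K)/\ell)\quad\text{for every }S\in\mathcal S.
\end{equation}

For $x\in L$, let $\Gamma(x)$ be the set of other vertices which are adjacent to $x$ or share with $x$ a neighbour in $L$. Then $|\Gamma(x)|\le K^2$. Go through $L$ in a fixed order, giving each vertex an independent uniform {\it tentative} colour from the $D+1$ colours. Call $x$ {\it spoilt} if its tentative colour is already present on $\Gamma(x)$ when it is chosen. Afterwards, recolour the spoilt vertices one by one, giving $x$ a colour not currently on $\Gamma(x)$.

In the end each $x\in L$ differs in colour from all of $\Gamma(x)$. So the colouring of $G$ is proper, and for $v\in L$ every repeat in $N(v)$ lies in $N(v)-L$. This gives (a) and (b).

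Now let $v$ have degree $d>K$. Write $|N(v)\cap L|=\alpha D$, $|N(v)-L|=\beta D$ and $U(N(v)-L)=uD$. At most $(\beta+u)D/2$ colours appear on $N(v)-L$. Let $X$ be the value of $U_v$ before the recolouring. We count the colours which appear once on $N(v)-L$ and not on $N(v)\cap L$, and those which do the reverse. Since $(1-\frac1{D+1})^{\alpha D}\ge e^{-\alpha}$, we obtain
$$E[X]\ge De^{-\alpha}\left(u+\alpha\Big(1-\frac{\beta+u}2\Big)\right).$$
The coefficient of $u$ on the right lies between $0$ and $D$. So (\ref{eq:high}) and Lemma \ref{calculus} give $E[X]\ge D\,g(d/D)-O(d/\ell)$.

Changing one colour changes $U_v$ by at most two. Hence Lemma \ref{differences} gives $P(X\le E[X]-d/\ell)\le e^{-d/(2\ell^2)}\le2^{-\ell}$. Whatever the earlier choices, a vertex is spoilt with probability at most $K^2/D$. So the number of spoilt neighbours of $v$ is stochastically dominated by a binomial variable of mean $dK^2/D$, and exceeds $d/\ell$ with probability at most $2^{-\ell}$.

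These two bad events are determined by the tentative colours within distance three of $v$. So each is mutually independent of all but $D^7$ of the other bad events, and by the Local Lemma we can avoid them all. Then after the recolouring $U_v\ge E[X]-3d/\ell$, which gives (c).

\subsection{Proof of Lemma \ref{reserve}}

Call a vertex $w$ {\it tight} if $t(w)\le K^9$. If $t(y)\le K^{11}$, let $C(y)$ consist of $y$ and the tight vertices of $Q(y)$. Otherwise let $C(y)=\{y\}$. Then $|C(y)|\le K^{12}$, and every vertex belongs to $C(y)$ for at most $K^{10}$ vertices $y$.

Put each vertex into a set $R$ independently with probability $K^{-13}$. Let
$$Y=\{y:C(y)\cap R=\{y\}\},$$
and let $Z$ be the set of tight vertices of $Y$. If $y\in Y$ and $t(y)\le K^{11}$, then $Q(y)$ contains no vertex of $Z-\{y\}$. This gives (R1) and (R2). We consider three kinds of bad event.

The first is that $|Q(w)\cap R|>\ell+6t(w)/K^{12}$ for a vertex $w$. If it does not occur then (R3) holds for $w$, because each special block containing $w$ contains a vertex of $Q(w)\cap Z$, and such a vertex is in at most $K^9$ blocks. The second is that $|S\cap R|>(|S|+K)/\ell$ for a set $S\in\mathcal S$. If it does not occur then (R5) holds for $S$. By the Chernoff Bound, each of these events has probability at most $2^{-\ell}$.

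The third is that a vertex $w$ of degree at least $D/2$ has fewer than $K^{12}$ neighbours in $Y$. If no such event occurs then (R4) holds. Each $C(y)$ meets $C(y')$ for at most $K^{22}$ vertices $y'$. So we can greedily find at least $D/(2K^{22})$ neighbours $y$ of $w$ whose sets $C(y)$ are pairwise disjoint. These neighbours lie in $Y$ independently, each with probability at least $K^{-13}(1-K^{-1})$. The expected number of them in $Y$ is at least $D/(4K^{35})\ge K^{15}/4$. By the Chernoff Bound, this event too has probability at most $2^{-\ell}$.

Each bad event depends on the choices at no more than $D^2$ vertices, and each choice affects at most $D^2$ bad events. As $4D^42^{-\ell}\le1$, the Local Lemma shows that we can avoid them all. \qed

\subsection{Proof of Lemma \ref{partition}}

Put $b=(1-1/\ell)r$, and for $T\in\mathcal T$ put $n_T=\lceil(1+1/\ell)|T|/b\rceil+\ell^2$. Since $D/r\le\ell^4+1$, we have $n_T\le(\ell^4+3\ell^3)|T|/D+2\ell^2$. In particular, $n_{Q(w)}\le K^2$ for every $w$.

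Call a pair of vertices {\it heavy} if it lies in a special block or in more than $K^2$ blocks. By (R3), a vertex $w$ is in at most $Ks(w)+t(w)/K\le2D/K$ heavy pairs. Let $\mathcal G$ be the family of partial $r$-colourings of $V(H)$ in which
\begin{enumerate}
\item[(I)] no heavy pair is a repeat,
\item[(II)] no block contains two repeats,
\item[(III)] for each vertex $u$, among the repeats which lie in a block containing $u$ there are no $K^3+1$ pairwise disjoint ones, and
\item[(IV)] no colour appears more than $n_T$ times on any $T\in\mathcal T$.
\end{enumerate}
This family is nonempty and closed under restriction, and its members are safe.

They are in fact very safe. Indeed, fix $u$. By (III), some set of at most $2K^3$ vertices meets every repeat which lies in a block containing $u$. By (IV) for $Q(x)$, each vertex $x$ is in at most $K^2$ such repeats. By (I), each repeat is in at most $K^2$ blocks. So at most $2K^7$ blocks containing $u$ contain a repeat.

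It remains to check the hypothesis of Lemma \ref{counting}. Let $\phi$ be a $b$-spread random member of $\mathcal G$ with domain $W$, and let $w\notin W$. Say that $\phi$ is {\it saturated} if some colour appears $n_T$ times on a set $T\in\mathcal T$ containing $w$, or if for some $u\in Q(w)$ there are $K^3$ disjoint repeats each lying in a block containing $u$.

Fix $T$ and a colour, and put $j=\ell^2$. As in \cite{sss}, we apply Markov's inequality to the number of $j$-subsets of $T$ having this colour. It shows that the colour appears $n_T$ times on $T$ with probability at most
$$\binom{|T|}{j}b^{-j}\Big/\binom{n_T}{j}\le\left(\frac{|T|}{b(n_T-j)}\right)^j\le\left(1+\frac1\ell\right)^{-\ell^2}\le2^{-\ell}.$$
Next fix $u$. At most $DK^2$ pairs lie in blocks containing $u$, and $D/b\le2\ell^4$. So there are $K^3$ disjoint repeats among these pairs with probability at most
$$\binom{DK^2}{K^3}b^{-K^3}\le\left(\frac{eD}{Kb}\right)^{K^3}\le2^{-\ell}.$$
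Hence $\phi$ is saturated with probability at most $(rD^3+DK)2^{-\ell}\le\frac1{2\ell}$.

If $\phi$ is not saturated, every colour for $w$ preserves (III) and (IV). To preserve (I) and (II), it is enough to avoid the colours of the vertices forming a heavy pair with $w$, and the colours on those blocks containing $w$ which already contain a repeat. This excludes at most $2D/K+2K^8\le\frac r{2\ell}$ colours. So the expected number of extensions is at least $(1-\frac1{2\ell})^2r\ge b$, and Lemma \ref{counting} applies. \qed

\subsection{A Single Colour Class}\label{sec:single}

We now prepare for the proof of Lemma \ref{partial}. Let $m$ be a positive integer and let $F$ be a graph of maximum degree less than $m$. Attach new leaves to the vertices of $F$ until they all have degree $m-1$. We write $N[v]$ for closed neighbourhoods in the enlarged graph, and $N[T]=\bigcup_{v\in T}N[v]$. Order the vertices of the enlarged graph uniformly at random, and let $I=I(F,m)$ be the set of those $v\in V(F)$ which come first in $N[v]$. Then $I$ is an independent set, and $P(v\in I)=1/m$ for all $v\in V(F)$.

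This is the random set from the usual proof of the Caro--Wei bound (see \cite{as}). Hurley, de Joannis de Verclos and Kang \cite{hjk} used sets of this kind as colour classes in their procedure for graphs with sparse neighbourhoods. We need the following property, which involves no sparsity assumption.

\begin{lemma}\label{one}
Let $S\subseteq V(F)$ with $|S|<m$, and put $x=|S|/m$ and $X=|I\cap S|$. Then $E[X]=x$, ${\rm Var}(X)\le2$ and $P(X=1)\ge g(x)$.
\end{lemma}

\begin{proof}
We generate the order by drawing independent uniform vertices $z_1,z_2,\ldots$ of the enlarged graph and listing them by first appearance. A vertex $v$ of $F$ is {\it undecided} until a vertex of $N[v]$ is drawn, and that draw determines whether $v\in I$. We repeatedly use the following restart property. Given the draws up to a stopping time, the later draws define a set $I'$ distributed as $I$, and a vertex which is still undecided lies in $I$ precisely if it lies in $I'$.

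For example, let $T$ be a nonempty independent set of $F$. For $T\subseteq I$ to hold, the first draw from $N[T]$ must be a vertex $w$ of $T$, and this leaves $T-\{w\}$ undecided. Hence
\begin{equation}\label{eq:recursion}
P(T\subseteq I)=\frac1{|N[T]|}\sum_{w\in T}P(T-\{w\}\subseteq I).
\end{equation}
In particular, two distinct vertices both lie in $I$ with probability at most $2/m^2$. Clearly $E[X]=x$, and so ${\rm Var}(X)\le x+x^2\le2$.

Put $d=m-1$, and for $T\subseteq V(F)$ put $a(T)=P(I\cap T=\emptyset)$. We claim that
\begin{equation}\label{eq:monotone}
(d+|T|)\,a(T)\ge(d+|S|)\,a(S)\quad\text{for all }T\subseteq S.
\end{equation}
Let $w\in S-T$, and stop at the first draw from $N[w]\cup T$. With probability at least $1/(m+|T|)$ this draw is $w$. In that case $w\in I$, and $I\cap T\subseteq I'\cap T$ because no vertex of $T$ has been drawn. Thus
$$a(T)-a(T\cup\{w\})=P(w\in I,\ I\cap T=\emptyset)\ge\frac{a(T)}{d+|T|+1}.$$
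This rearranges to $(d+|T|)\,a(T)\ge(d+|T|+1)\,a(T\cup\{w\})$, and (\ref{eq:monotone}) follows.

Let $n=|S|$, which we may assume is positive. Let $A$ be the event $X\ge1$, and let $\eta=P(A)$. Taking $T=\emptyset$ in (\ref{eq:monotone}) gives $\eta\ge n/(d+n)$. On $A$, stop at the first draw which puts a vertex of $S$ into $I$, and let $S'$ be the set of vertices of $S$ still undecided after it. Then $X=1+|I'\cap S'|$. Taking expectations gives $n/m=\eta+E[1_A|S'|]/m$, and so
$$E[1_A(d+|S'|)]=n-\eta\le n.$$
By (\ref{eq:monotone}) and the Cauchy--Schwarz inequality,
$$P(X=1)=E[1_A\,a(S')]\ge(d+n)(1-\eta)\,E\left[\frac{1_A}{d+|S'|}\right]\ge\frac{d+n}n\,\eta^2(1-\eta).$$
The function $\eta^2(1-\eta)$ is increasing on $[0,\frac23]$. So if $\eta\le\frac23$, we may substitute $n/(d+n)$ for $\eta$ to obtain
$$P(X=1)\ge\frac{nd}{(d+n)^2}=g(n/d)\ge g(x).$$
If $\eta>\frac23$, then $P(X=1)\ge2\eta-E[X]>\frac13>g(x)$.
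\end{proof}

When $F=K_{d,d}$, $m=d+1$ and $S$ is one side of $F$, we have $P(X=1)=\frac d{4d-2}$. So the value $g(1)=\frac14$ cannot be improved for this random set.

\subsection{Proof of Lemma \ref{partial}}\label{sec:procedure}

We first describe a procedure which partially colours a graph $F$ of maximum degree at most $\ell^4+4\ell^3$ using $\ell^4$ colours. Put $m_j=\ell^4+6\ell^3-j$ and $F_0=F$. In iteration $j$, for $j=0,\ldots,\ell^4-1$, we do the following.
\begin{itemize}
\item Choose $I_j=I(F_j,m_j)$ and give its vertices colour $j$.
\item {\it Discard} all vertices of degree at least $m_{j+1}$ in $F_j-I_j$, leaving them uncoloured. Let $F_{j+1}$ be what remains of $F_j-I_j$.
\end{itemize}
Each $F_j$ has maximum degree less than $m_j$, so the procedure is well defined, and it produces a proper partial colouring.

To generate the random orders, each vertex chooses in advance independent uniform labels in $[0,1]$ for itself and its potential leaves in every iteration. The fate of $v$ in iteration $j$ depends only on the part of $F_j$ within distance two of $v$ and the labels there. So the outcome at $v$ is determined by the choices made within distance $2\ell^4$ of $v$.

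\begin{lemma}\label{procedure}
If $S\subseteq V(F)$ and $|S|\le\ell^4+4\ell^3$, then the procedure gives
$$E[\sigma(S)]\ge\left((1+|S|/m_0)^{-2}-O(1/\ell)\right)|S|.$$
\end{lemma}

\begin{proof}
Let $S_j=S\cap V(F_j)$, $x_j=|S_j|/m_j$ and $X_j=|I_j\cap S|$. Note that $x_0+1/\ell\le1$. Given the earlier iterations, $X_j$ has mean $x_j$. Moreover
\begin{equation}\label{eq:step}
x_{j+1}\le\frac{|S_j|-X_j}{m_{j+1}}=x_j+\frac{x_j-X_j}{m_{j+1}},
\end{equation}
and so $E[x_j]\le x_0$ for all $j$.

Say that $S$ {\it overflows} in iteration $j$ if the middle term of (\ref{eq:step}) is at least $x_0+1/\ell$. Let $\xi_j$ be the indicator that $S$ has not overflowed before iteration $j$. If $\xi_j=1$ then $x_j<x_0+1/\ell\le1$, so Lemma \ref{one} applies to $S_j$. The variable
$$M=\sum_j\xi_j\,\frac{x_j-X_j}{m_{j+1}}$$
is a sum of martingale differences, and hence $E[M^2]\le2\sum_{m\ge6\ell^3}m^{-2}\le\ell^{-3}$. If $S$ ever overflows, then summing (\ref{eq:step}) up to the first overflow gives $M\ge1/\ell$. By Chebyshev's inequality, $S$ overflows with probability at most $1/\ell$.

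This bound applies equally to the set $N_F(v)$, which must overflow if $v$ is discarded. Also, $v$ lies in $F_{\ell^4}$ with probability at most $\prod_{j<\ell^4}(1-1/m_j)=6\ell^3/m_0\le6/\ell$. So each vertex ends uncoloured with probability at most $7/\ell$. Unless $S$ overflows, $\sum_j\xi_jX_j$ is the number of coloured vertices of $S$. Therefore
\begin{equation}\label{eq:mass}
\sum_jE[\xi_jx_j]=\sum_jE[\xi_jX_j]\ge(1-8/\ell)|S|.
\end{equation}
Colour $j$ is used only in iteration $j$, so Lemma \ref{one} and (\ref{eq:mass}) give
$$E[U(S)]=\sum_jP(X_j=1)\ge\sum_jE[\xi_j\,g(x_j)]\ge\frac{(1-8/\ell)|S|}{(1+x_0+1/\ell)^2}.$$
Subtracting $7|S|/\ell$ for the uncoloured vertices gives the result.
\end{proof}

We now use the standard device of giving separate palettes to parts of small degree (see, for example, \cite{aks}). Let $V_1,\ldots,V_r$ be the colour classes provided by Lemma \ref{partition}. Each $H[V_i-Y]$ has maximum degree at most $\ell^4+4\ell^3$. We run the procedure independently on these graphs with disjoint sets of colours. The result is a proper partial colouring with at most $r\ell^4\le D$ colours which leaves $Y$ uncoloured. Each of its repeats lies within some $V_i$, so it is very safe.

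Fix a nonempty $S\in\mathcal S$ and put $S^i=(S\cap V_i)-Y$. By Lemma \ref{partition}, $|S^i|\le\ell^4+4\ell^3$ and $|S^i|/m_0\le|S|/D+2/\ell^2$. We have $\sigma(S)=\sum_i\sigma(S^i)-|S\cap Y|$. So Lemma \ref{procedure} and (R5) give
$$E[\sigma(S)]\ge D\,g(|S|/D)-O((|S|+K)/\ell).$$
Changing the outcome of the $i$th run changes $\sigma(S)$ by at most $2|S^i|$, and $\sum_i4|S^i|^2\le8\ell^4|S|$. By Lemma \ref{differences},
$$P\left(\sigma(S)\le E[\sigma(S)]-\frac{|S|+K}\ell\right)\le\exp\left(-\frac{|S|+K}{4\ell^6}\right)\le e^{-\ell^5/4}.$$
This event is determined by the choices within distance $2\ell^4$ of $S$ in $H$. So it is mutually independent of the corresponding events for all but at most $D^{4\ell^4+3}=e^{O(\ell^4\log\ell)}$ members of $\mathcal S$. The Local Lemma now yields Lemma \ref{partial}. \qed

\subsection{Proof of Lemma \ref{finish}}

We extend the colouring in three stages.

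First we colour, one by one, the uncoloured vertices $w\notin Y$ with $t(w)\le K^{11}$. By (R4), such a $w$ has at most $D-K^{12}$ coloured neighbours, and $|Q(w)|\le K^{12}$. So we can give $w$ a colour which appears on neither $N_H(w)$ nor $Q(w)$. This creates no repeat in any block, so the resulting partial colouring $\phi_0$ is proper and very safe.

Next we colour the set $V$ of remaining uncoloured vertices outside $Z$. Each $w\in V$ has $t(w)>K^{11}$ or lies in $Y-Z$. So (R2) and (R3) give
$$t(w)>K^9\qquad\text{and}\qquad Ks(w)\le t(w)/4.$$
We apply Lemma \ref{counting}, with $b=K^4$, to the family of partial $(D+1)$-colourings of $V$ whose union with $\phi_0$ is proper and safe. Let $\phi$ be a $b$-spread random member with domain $W$, and let $w\in V-W$. A pair which meets $W$ is a repeat of $\phi_0\cup\phi$ with probability at most $K^{-4}$. So the expected number of blocks which contain both $w$ and a repeat is at most $2K^7+t(w)/K^2$.

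We may give $w$ any colour which appears on no neighbour of $w$, and on no block containing $w$ that is special or contains a repeat. Since $D+1-\deg_H(w)>t(w)$, the expected number of such colours is at least
$$t(w)-Ks(w)-2K^8-t(w)/K\ge t(w)/2\ge b.$$
Hence $\phi_0$ extends to a proper safe colouring of $H-Z$.

Finally we colour $Z$ greedily, insisting only on properness. Before this stage a special block contains no repeat, and by (R1) it has just one uncoloured vertex. So it ends with at most one repeat. The other blocks are unaffected. This completes the proof of Lemma \ref{finish}, and with it the proofs of Theorems \ref{general}, \ref{main} and \ref{hcf}. \qed

\section{The Proof of Theorem \ref{codegree}}\label{sec:codegree}

When codegrees are small, the variable $X$ of Section \ref{sec:single} is nearly Poisson, and we can replace Lemma \ref{one} by the following.

\begin{lemma}\label{poisson}
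In the setting of Lemma \ref{one}, suppose that the maximum codegree of $F$ and the maximum degree of $F[S]$ are both at most $\gamma m$, where $\gamma m\ge1$. Then $P(X=1)\ge(e^{-1}-5\sqrt\gamma)\,x$.
\end{lemma}

\begin{proof}
We may assume that $\gamma\le\frac1{25}$. Let $T$ be an independent set of $F$ of size $j\ge1$. The sets $N[w]$ for $w\in T$ have size $m$, and any two share at most $\gamma m$ vertices. By the Cauchy--Schwarz inequality, $(jm)^2\le|N[T]|\,(jm+j(j-1)\gamma m)$. Also $|N[T]|\le jm$. So (\ref{eq:recursion}) and induction give
$$m^{-j}\le P(T\subseteq I)\le m^{-j}\prod_{i=1}^{j-1}(1+i\gamma).$$
The product is convex in $\gamma\ge0$. It equals $1$ at $\gamma=0$ and $2^{-j}(j+1)!$ at $\gamma=\frac12$. So it is at most $1+\gamma\,2^{1-j}(j+1)!$.

Let $\mu_j=E[X(X-1)\cdots(X-j+1)]$, so that $\mu_1=x$. For $j\ge2$, at most $\binom j2(\gamma m+1)|S|^{j-1}$ of the sequences of $j$ vertices of $S$ have two equal or adjacent terms. Since $x\le1$ and $\gamma m\ge1$, it follows that
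$$|\mu_j-x^j|\le\gamma x\left(2^{1-j}(j+1)!+j(j-1)\right).$$
By inclusion--exclusion, $P(X=1)=\sum_{j\ge1}(-1)^{j-1}\mu_j/(j-1)!$. Hence
$$|P(X=1)-xe^{-x}|\le\gamma x\sum_{j\ge2}\left(\frac{j(j+1)}{2^{j-1}}+\frac j{(j-2)!}\right)=(14+3e)\gamma x\le25\gamma x.$$
The lemma follows, as $e^{-x}\ge e^{-1}$ and $25\gamma\le5\sqrt\gamma$.
\end{proof}

Now let $G$ be as in Theorem \ref{codegree}. We may assume that $k\le\Delta$. Take $D=\Delta$, and consider the system with $H=G$, no blocks, and $\mathcal S=\{N(v):v\in V(G)\}$. Choose a reserve and the sets $V_i$ by Lemmas \ref{reserve} and \ref{partition}, and run the procedure of Section \ref{sec:procedure} on each $F=G[V_i-Y]$.

Fix $i$ and a vertex $v$, and let $S=N(v)\cap V(F)$. The family $\mathcal T$ contains all common neighbourhoods. So by Lemma \ref{partition}, the maximum codegree of $F$ and the maximum degree of $F[S]$ are at most $k'=m_0k/\Delta+2\ell^2$. We use the notation from the proof of Lemma \ref{procedure}. When $\xi_j=1$, Lemma \ref{poisson} applies in iteration $j$ with $\gamma=k'/m_j$. Using (\ref{eq:mass}) and the bounds $E[x_j]\le|S|/m_0$ and $\sum_jm_j^{-1/2}\le2\sqrt{m_0}$, we obtain
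$$E[U(S)]\ge\sum_j\left(e^{-1}-5\sqrt{k'/m_j}\right)E[\xi_jx_j]\ge\left(e^{-1}(1-8/\ell)-10\sqrt{k'/m_0}\right)|S|.$$
Since $\sqrt{k'/m_0}\le\sqrt{k/\Delta}+2/\ell$, this gives $E[\sigma(S)]\ge(e^{-1}-10\sqrt{k/\Delta}-O(1/\ell))|S|$.

We sum over $i$ and apply (R5), Lemma \ref{differences} and the Local Lemma exactly as at the end of Section \ref{sec:procedure}. This yields a proper partial $\Delta$-colouring in which
$$\sigma(N(v))\ge\left(e^{-1}-10\sqrt{k/\Delta}\right)\deg(v)-O(\Delta/\ell)$$
for every $v$. Extend it greedily to a proper $(\Delta+1)$-colouring. By Observation \ref{surplus}, every vertex then satisfies $\deg(v)-U_v\le(1-e^{-1})\Delta+10\sqrt{k\Delta}+O(\Delta/\ell)$. The last term is at most $\Delta^{599/600}$ for large $\Delta$, so Theorem \ref{codegree} follows.

\begin{thebibliography}{99}

\bibitem{aks} N. Alon, M. Krivelevich and B. Sudakov, Coloring graphs with sparse neighborhoods, {\it J. Combin. Theory Ser. B} 77 (1999), 73--82.

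\bibitem{as} N. Alon and J. H. Spencer, {\it The Probabilistic Method}, 4th edition, Wiley, 2016.

\bibitem{cpsodd} Y. Caro, M. Petru\v{s}evski and R. \v{S}krekovski, Remarks on odd colorings of graphs, {\it Discrete Appl. Math.} 321 (2022), 392--401.

\bibitem{cps} Y. Caro, M. Petru\v{s}evski and R. \v{S}krekovski, Remarks on proper conflict-free colorings of graphs, {\it Discrete Math.} 346 (2023), 113221.

\bibitem{cckp} E.-K. Cho, I. Choi, H. Kwon and B. Park, Brooks-type theorems for relaxations of square colorings, arXiv:2302.06125.

\bibitem{cdop} Q. Chuet, T. Dai, Q. Ouyang and F. Pirot, New bounds for proper $h$-conflict-free colourings, arXiv:2505.04543.

\bibitem{cl} D. W. Cranston and C.-H. Liu, Proper conflict-free coloring of graphs with large maximum degree, arXiv:2211.02818.

\bibitem{dop} T. Dai, Q. Ouyang and F. Pirot, New bounds for odd colourings of graphs, arXiv:2306.01341.

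\bibitem{el} P. Erd\H{o}s and L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in {\it Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{flrs} I. Fabrici, B. Lu\v{z}ar, S. Rindo\v{s}ov\'a and R. Sot\'ak, Proper conflict-free and unique-maximum colorings of planar graphs with respect to neighborhoods, {\it Discrete Appl. Math.} 324 (2023), 80--92.

\bibitem{hjk} E. Hurley, R. de Joannis de Verclos and R. J. Kang, An improved procedure for colouring graphs of bounded local density, arXiv:2007.07874.

\bibitem{kp} M. Kamyczura and J. Przyby\l o, On conflict-free proper colourings of graphs without small degree vertices, arXiv:2212.08936.

\bibitem{lr} C.-H. Liu and B. Reed, Asymptotically optimal proper conflict-free colouring, arXiv:2401.02155.

\bibitem{peace} C.-H. Liu and B. Reed, Peaceful colourings, arXiv:2402.09762.

\bibitem{mc} C. McDiarmid, On the method of bounded differences, in {\it Surveys in Combinatorics 1989}, Cambridge University Press, 1989, 148--188.

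\bibitem{mu} M. Mitzenmacher and E. Upfal, {\it Probability and Computing}, Cambridge University Press, 2005.

\bibitem{ros} M. Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, {\it Electron. J. Combin.} 27 (2020), P3.43.

\bibitem{sss} J. P. Schmidt, A. Siegel and A. Srinivasan, Chernoff--Hoeffding bounds for applications with limited independence, {\it SIAM J. Discrete Math.} 8 (1995), 223--250.

\bibitem{ww} I. M. Wanless and D. R. Wood, A general framework for hypergraph coloring, {\it SIAM J. Discrete Math.} 36 (2022), 1663--1677.

\end{thebibliography}

\end{document}
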